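# Delocalization and Its Rounding in Disordered Population Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady state of a logistic population that diffuses and drifts through quenched random growth rates is analyzed on a $d$-dimensional lattice. Nelson and Shnerb proposed that this nonlinear state delocalizes at a critical convection velocity. We settle the proposal for the population density, at arbitrary disorder strength. At the edge of the growth spectrum there is a sharp threshold in every dimension, and below it the logarithm of the density has an explicit limit law. Once a finite density of modes is unstable, however, the mean density is an infinitely differentiable function of the velocity and the growth rate. In one dimension we compute the rounding exactly. The distribution of the density obeys a quadratic equation of state, in which the integrated density of states acts as an external field.

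## 1. Convection and the Steady State

A species living in a current persists only if it reproduces faster than it is washed away. In a patchy habitat this contest can be decided by rare favorable regions. Nelson and Shnerb [1] described the situation by a Fisher equation with uniform convection and a quenched random growth rate. On the lattice $\mathbb Z^d$ their model reads

$$\frac{dc_x}{dt}=\frac w2\sum_{y\sim x}e^{g\cdot(x-y)}c_y+(a+U_x)c_x-bc_x^2, \tag{1.1}$$

where $g$ is proportional to the velocity and the sum runs over nearest neighbors. We take the $U_x$ independent, with a common density that is smooth and strictly positive on $[-\Delta,\Delta]$ and zero outside. This includes the box distribution of Ref. [1]. The strength $\Delta>0$ is arbitrary.

Linearizing (1.1) about $c=0$ gives the Hatano–Nelson operator, whose eigenfunctions delocalize when $g$ exceeds their inverse localization length [2,3]. The central proposal of Ref. [1] is that the nonlinear steady state inherits this transition. The change was expected when the first delocalized modes become unstable, along a line in the plane of velocity and mean growth rate. The nonlinear term was treated only when a few well separated localized modes are unstable.

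Later studies considered a single oasis, both theoretically [4] and experimentally [5], as well as demographic noise [6] and the linear response of the steady state to disorder [7]. Rigorous results locate the critical drift of the *linear* problem [8,9]. In one dimension, a Lyapunov exponent criterion is also known for the survival of branching walks in a random environment [10]. We know of no earlier proof or disproof of the proposed transition between two populated states.

Choose units with $w=2$ and $b=1$, and put $\xi_x=\Delta-U_x\geq0$. The top of the growth spectrum at $g=0$ is $\epsilon=a+2d+\Delta$. Steady states satisfy

$$\sum_{y\sim x}e^{g\cdot(x-y)}c_y=(2d+\xi_x-\epsilon+c_x)\,c_x . \tag{1.2}$$

For $\epsilon>0$ there is almost surely exactly one bounded solution $c\geq 0$ other than zero (Sec. 5). We write $\rho=\mathbb E\,c_0$ for its mean.

Our results involve only properties of the Hermitian operator $H=-\nabla^2+\xi$. Let $H_\Omega$ be its restriction to a finite set $\Omega$, with lowest eigenvalue $E_\Omega$, and let $G_\Omega=(H_\Omega-\epsilon)^{-1}$. Call $\Omega$ *stable* if $E_\Omega>\epsilon$, and let $q(\Omega)$ be the probability of this event. The *density of oases* is

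$$n(\epsilon)=\sup_{\text{cubes }Q}\frac{-\ln q(Q)}{|Q|}. \tag{1.3}$$

It has the Lifshitz form $n=\exp(-\epsilon^{-d/2+o(1)})$ as $\epsilon\to0$. In $d=1$ it is asymptotic to the integrated density of states $N(\epsilon)$ (Appendix B).

Let $G^0_\Omega$ denote the Green's function at $\epsilon=0$, and put $\omega_\Omega(x,z)=G^0_\Omega(x,z)/G^0_\Omega(z,z)$. This is the probability that a suitably killed random walk from $x$ reaches $z$. It increases to a limit $\omega(x,z)$ as $\Omega\uparrow\mathbb Z^d$. By Zerner's shape theorem [8], there is a nonrandom norm $\alpha$ such that, almost surely,

$$-\ln\omega(0,z)=\alpha(z)+o(|z|),\qquad |z|\to\infty. \tag{1.4}$$

The left side is at most a constant times $|z|$, so (1.4) also holds in the mean. Define

$$K=\{g:\ g\cdot z\leq\alpha(z)\ \text{for all }z\}. \tag{1.5}$$

In $d=1$ we have $K=[-\gamma(0),\gamma(0)]$, where $\gamma(\epsilon)$ is the Lyapunov exponent of $H$ at energy $\epsilon$. The modes of zero growth rate delocalize at $g=\gamma(\epsilon)$. We prove three results.

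**(i) The transition is sharp at the band edge, in every dimension.** Fix $g$ and let $\epsilon\downarrow0$. If $g\notin K$, then $c_0$ stays above a strictly positive random variable that does not depend on $\epsilon$. In particular, $\rho$ is bounded away from zero. If $g$ is in the interior of $K$, then for all $r>0$ and some constant $p$,

$$\mathbb P\big(\ln c_0<-r\,n^{-1/d}\big)\to e^{-V(g)r^d},\qquad \epsilon^{p}n\leq\rho\leq\epsilon^{-p}n . \tag{1.6}$$

Here $V(g)$ is the volume of $\mathcal D=\{z\in\mathbb R^d:\alpha(z)+g\cdot z\leq1\}$. It diverges as $g$ approaches the boundary of $K$.

**(ii) In one dimension the transition is rounded over a width $\sqrt N$.** Put $\delta=g-\gamma(\epsilon)$ and $\sigma^2=\lim_k k^{-1}\operatorname{Var}\ln\det H_{[1,k]}>0$. Let $\epsilon\downarrow0$ with $\delta/\sqrt{N(\epsilon)}$ bounded, and let $\mu$ be the positive root of

$$\tfrac12\sigma^2\mu^2-\delta\,\mu=N(\epsilon). \tag{1.7}$$

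Then, for every $y>0$,

$$\mathbb P\big(\ln c_0<-y/\mu\big)\to e^{-y},\qquad \epsilon^p\sqrt N\leq\rho\leq C\sqrt N . \tag{1.8}$$

**(iii) No singularity survives at $\epsilon>0$.** In every dimension, $\rho$ is a $C^\infty$ function of $(\epsilon,g)$ on the whole region $\epsilon>0$. The same holds for $\mathbb E\ln c_0$ and for the average of any smooth function of finitely many $c_x$.

The localized and extended steady states of Ref. [1] therefore exist, but they are sharply separated only at the band edge. In one dimension the mean density there passes from $n^{1+o(1)}$ through $n^{1/2+o(1)}$ to order one. The rest of the proposed line is a crossover. We do not treat critical drifts $g\in\partial K$ in $d\geq2$, and (iii) says nothing about nonlocal quantities such as transport coefficients.

Section 2 bounds the steady state by solutions of the linear problem. Results (i), (ii) and (iii) are derived in Secs. 3, 4 and 5. The required properties of $H$ are established in three Appendices.

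## 2. Linear Bounds on the Nonlinear Problem

Throughout, $C$ is a positive constant that may change from line to line. In Secs. 2–4 and the Appendices it is independent of small $\epsilon$. "With high probability" means with probability tending to one as $\epsilon\to0$. We write $\partial\Omega$ for the outer neighbors of $\Omega$, $\partial^-\Omega$ for the sites of $\Omega$ with a neighbor outside, and $\Lambda_R=[-R,R]^d\cap\mathbb Z^d$.

Call $u\geq0$ a subsolution if the left side of (1.2) is at least the right side, and a supersolution in the opposite case. Suppose that $u$ is a subsolution and $v$ a positive supersolution in $\Omega$, with $u\leq v$ on $\partial\Omega$. Then $u\leq v$ in $\Omega$. Indeed, at a maximum of $u/v$ exceeding one, dividing the two inequalities by $u_x$ and $v_x$ would give $u_x\leq v_x$.

Zero is a subsolution, and any constant $M\geq\epsilon+\sum_{y\sim0}e^{g\cdot y}$ is a supersolution. Dirichlet problems can therefore be solved by monotone iteration. Evaluating (1.2) near the supremum shows that every bounded solution is at most $M$.

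Let $c^R$ solve (1.2) in $\Lambda_R$, with value $M$ outside. As $R$ grows, $c^R$ decreases to the maximal bounded solution $c$, which is a stationary random field. Equation (1.2) also gives the Harnack inequality $c_y\leq Cc_x$ for $y\sim x$.

The function $\psi_x=e^{-g\cdot x}c_x$ obeys $(H-\epsilon+c)\psi=0$. Pairing this equation with the nonnegative ground state of $H_\Omega$ shows that every positive solution satisfies

$$\max_{x\in\Omega}c_x\geq\epsilon-E_\Omega . \tag{2.1}$$

This applies to $c^R$ and passes to the limit. For $\epsilon>0$ there are almost surely cubes with $E_Q<\epsilon$, so $c$ is positive everywhere.

If $\Omega$ is stable, $G_\Omega$ has nonnegative entries. Dropping the nonlinear term then gives

$$c_x\leq C\sum_{y\in\partial^-\Omega}e^{g\cdot(x-y)}G_\Omega(x,y). \tag{2.2}$$

There is a companion lower bound, analogous to the second moment bound for a branching process. Let $\Omega$ be stable and let $c$ be any positive supersolution in $\Omega$. Let $\phi$ solve the linearized equation in $\Omega$, with boundary values $0\leq\phi\leq c$. Then

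$$c_x\geq\frac{\phi_x}{4(1+\Sigma)},\qquad \Sigma=\sum_{y\in\Omega}G_\Omega(y,y)\,\phi_y . \tag{2.3}$$

To see this, put $t=1/(2+2\Sigma)$ and let $u\geq0$ solve (1.2) with boundary values $t\phi$. Then $u\leq c$ and

$$u_x=t\phi_x-\sum_y e^{g\cdot(x-y)}G_\Omega(x,y)\,u_y^2,$$

so $u\leq t\phi$. The linear maximum principle on $\Omega\setminus\{y\}$ gives $e^{g\cdot(x-y)}G_\Omega(x,y)\phi_y\leq G_\Omega(y,y)\phi_x$. Hence $u_x\geq t\phi_x(1-t\Sigma)\geq t\phi_x/2$, which is (2.3).

We need four facts about $H$. The first is Wegner's estimate [11]: the probability that $H_\Omega$ has an eigenvalue within $\eta$ of $\epsilon$ is at most $C|\Omega|\eta$.

Second, the decay rate (1.4) persists slightly inside the spectrum (Appendix A). For each $\theta>0$ there are $s\in(0,1/2)$ and $\epsilon_0>0$ such that, for all $0\leq\epsilon\leq\epsilon_0$ and all finite $\Omega$,

$$\mathbb E\,|G_\Omega(x,y)|^s\leq Ce^{-s(1-\theta)\alpha(x-y)}. \tag{2.4}$$

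Third, oases have Poisson void probabilities (Appendix B). With $L=n^{-1/d}$, every convex body $\mathcal D$ satisfies

$$q(L\mathcal D\cap\mathbb Z^d)\to e^{-|\mathcal D|}. \tag{2.5}$$

Fourth, a definite fraction of oases are not marginal (Appendix B). There is a constant $p$ such that, for small $\epsilon$ and a suitable cube $Q$,

$$\mathbb P(E_Q\leq\epsilon-\epsilon^p)\geq n|Q|/C,\qquad n(\epsilon+\epsilon^p)\leq Cn(\epsilon). \tag{2.6}$$

## 3. The Transition at the Band Edge

The steady state at $\epsilon>0$ is a supersolution of the equation with $\epsilon=0$, for which every finite set is stable. Put $h_\Omega(x,z)=e^{g\cdot(x-z)}\omega_\Omega(x,z)$. Applying (2.3) on $\Omega\setminus\{z\}$ with $\phi=c_zh_\Omega(\cdot,z)$ gives

$$\frac1{c_x}\leq\frac4{h_\Omega(x,z)}\Big[\frac1{c_z}+\Sigma_\Omega(z)\Big],\qquad \Sigma_\Omega(z)=\sum_yG^0_\Omega(y,y)\,h_\Omega(y,z). \tag{3.1}$$

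### A. Extended steady states

If $g\notin K$, some lattice vector $v$ has $g\cdot v>\alpha(v)$. By (1.4) and monotone convergence, we can replace $v$ by a multiple and choose a cube $\Omega$ so that $\mathbb E\ln h_\Omega(v,0)>\ln4$. For this fixed cube, $\Sigma_\Omega\leq C$.

Let $h_j$ be the translate of $h_\Omega(v,0)$ by $-jv$. This sequence is stationary and ergodic. Iterating (3.1) in the upstream direction yields

$$\frac1{c_0}\leq C\sum_{k=1}^J\prod_{j=1}^k\frac4{h_j}+\frac1{c_{-Jv}}\prod_{j=1}^J\frac4{h_j}. \tag{3.2}$$

The products decay exponentially, almost surely. The last term tends to zero in probability, because $c$ is positive and stationary. Thus $1/c_0$ is bounded by a convergent random series that does not involve $\epsilon$.

### B. Localized steady states

Now let $g$ be in the interior of $K$. Then $\beta(z)=\alpha(z)+g\cdot z$ satisfies $\beta\geq\alpha/C$, and $\mathcal D=\{\beta\leq1\}$ is a convex body. We show that $c_0$ is set by the oasis nearest to the origin, with distance measured by $\beta$. Let $\Omega=rL\mathcal D\cap\mathbb Z^d$ and fix a small $\theta$.

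By (2.4) and Markov's inequality, with high probability $|G_\Omega(0,y)|\leq e^{-(1-2\theta)\alpha(y)}$ for all $y\in\partial^-\Omega$. If $\Omega$ is stable, (2.2) then gives

$$\ln c_0\leq-(1-C\theta)\,rL. \tag{3.3}$$

By Wegner's estimate, with high probability $H_\Omega$ has no eigenvalue within $n^2$ of $\epsilon$. If $\Omega$ is unstable, (2.1) then provides a site $z\in\Omega$ with $c_z\geq n^2$.

Apply (3.1) with $x=0$, letting the domain there increase to $\mathbb Z^d$. By (1.4), $\ln h(0,z)\geq-rL-o(L)$ uniformly in $z\in\Omega$. Next, $\omega_\Omega(y,z)\leq CG^0_\Omega(y,z)$, so (2.4) and the Cauchy–Schwarz inequality give

$$\mathbb E\,\Sigma(z)^{s/2}\leq C\sum_y e^{\frac s2[g\cdot y-(1-\theta)\alpha(y)]}<\infty .$$

With high probability, therefore, $\Sigma(z)\leq L^C$ for all $z\in\Omega$. Consequently, if $\Omega$ is unstable,

$$\ln c_0\geq-rL-o(L). \tag{3.4}$$

Since $r$ and $\theta$ are arbitrary, Eqs. (3.3), (3.4) and (2.5) give the limit law in (1.6).

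For the mean density, apply (2.2) to $\Lambda_m$ with $m=\lceil\ln^2(1/n)\rceil$. This cube is unstable with probability at most $n|\Lambda_m|$. Using $\min(M,X)\leq CX^s$ and (2.4), we find

$$\rho\leq Cnm^d+Ce^{-m/C}\leq\epsilon^{-p}n .$$

Conversely, (2.1) and (2.6) give $\rho|Q|\geq\epsilon^pn|Q|/C$. Enlarging $p$ completes (1.6).

Finally, $\mathcal D$ is convex and contains a fixed ball. It also contains a point at distance $1/\operatorname{dist}(g,\partial K)$ from the origin. Hence $V(g)\geq1/[C\operatorname{dist}(g,\partial K)]$, and (i) is proved.

## 4. Equation of State in One Dimension

Near threshold, $\ln c$ behaves like a random walk that is reflected at the carrying capacity and restarted at each oasis. Barriers and resets are each known to generate power laws in multiplicative processes [12,13]. Here both must be derived from the two-sided nonlinear equation (1.2), together with their exact parameters.

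Since $n/N\to1$, we may work with $n$. Put $T=\lfloor1/n\rfloor$. By passing to subsequences, assume $\delta/\sqrt n\to\hat\delta$.

Appendix C constructs a process $S_x$ with $S_0=0$ and stationary increments of mean $\delta$. The increment $S_x-S_{x-1}$ depends only on the $\xi_y$ with $y\leq x$. For all intervals $I\subset[-T^2,T^2]$ and all $x\leq y$ in $I$,

$$e^{g(y-x)}|G_I(x,y)|=e^{S_y-S_x+O(\mathcal E)}, \tag{4.1}$$

where $\mathcal E\geq1$ is a single random variable with $\|\mathcal E\|_2\leq CT^{1/8}$.

Let $\tau$ be the least $j$ for which $[-j,0]$ is unstable. Appendix C also shows that $\sqrt n\,S_{\lfloor tT\rfloor}$ converges to $\sigma W_t+\hat\delta t$, where $W$ is a two-sided Brownian motion. Jointly, $n\tau$ converges to an *independent* exponential variable of mean one. Moreover, $S^*=\max_{0\leq x\leq T}|S_x|$ satisfies $\|S^*\|_2\leq C\sqrt T$.

### A. Distribution of the density

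We claim that, in probability,

$$\ln c_0=\min_{0\leq j\leq\tau}(S_0-S_{-j})+o(\sqrt T). \tag{4.2}$$

For the upper bound, fix $t>0$ and put $J=\lceil T^{3/4}\rceil$. By (2.5), the intervals $[-tT,0]$ and $[-tT,J]$ have the same limiting probability of being stable. So, up to an event of vanishing probability, the larger one is stable whenever $\tau>tT$. Applying (2.2) and (4.1) to $[-j,J]$ gives

$$c_0\leq e^{O(\mathcal E)}\big(e^{S_0-S_{-j}}+e^{S_J-S_0-2gJ}\big)\qquad\text{for all }j\leq tT .$$

The second term is negligible, because $g\to\gamma(0)>0$ and $J\gg\sqrt T$. Taking $t$ in a fine finite grid, and using the continuity of the Brownian limit, proves the upper bound in (4.2).

For the lower bound, fix $A$. By Wegner's estimate, with high probability none of the intervals $[-j,0]$ with $j\leq AT$ has an eigenvalue within $n^3$ of $\epsilon$. On the event $\tau\leq AT$, Eq. (2.1) then gives a site $z\in[-\tau,0]$ with $c_z\geq n^3$. If $z=0$ we are done.

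Otherwise $I=[z+1,0]$ is stable. The linear solution with value $c_z$ at $z$ and zero at $1$ is $\phi_y=c_ze^{S_y-S_z+O(\mathcal E)}$. Also $G_I(y,y)=e^{O(\mathcal E)}$. Thus (2.3) gives

$$\frac1{c_0}\leq e^{O(\mathcal E)}(n^{-3}+\tau)\max_{z\leq y\leq0}e^{S_y-S_0}.$$

Since $A$ is arbitrary, (4.2) follows.

Consequently $\sqrt n\ln c_0$ converges to the minimum of $\sigma W_t+\hat\delta t$ up to an independent exponential time. Let $\hat\mu$ be the positive root of $\frac12\sigma^2\hat\mu^2-\hat\delta\hat\mu=1$. Then $\exp[-\hat\mu(\sigma W_t+\hat\delta t)-t]$ is a martingale. Stopping it at the first passage to $-y$ shows that the minimum lies below $-y$ with probability $e^{-\hat\mu y}$. Because $\mu/\sqrt n\to\hat\mu$, this proves the limit law in (1.8), with

$$\mu=\frac{\delta+\sqrt{\delta^2+2\sigma^2N}}{\sigma^2}. \tag{4.3}$$

The order parameter $\mu$ equals $\sqrt{2N}/\sigma$ at the mobility edge. On the extended side of the window it approaches $2\delta/\sigma^2$. On the localized side it approaches $N/|\delta|$, which matches (1.6), since $V=1/(\gamma-g)+1/(\gamma+g)$ in one dimension.

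### B. Mean density

The mean is governed by rare sites with $c$ of order one, so it needs a separate argument. Let $I=[i,j]$ be stable. Let $u$ and $\phi$ solve the nonlinear and the linearized equation in $I$, with the same value in $(0,M]$ at $i-1$ and zero at $j+1$. Cramer's rule gives

$$\frac{\phi_j}{u_j}=\frac{\det(H_I-\epsilon+u)}{\det(H_I-\epsilon)} .$$

The logarithm of this ratio is $\int_0^1\sum_xu_x(H_I-\epsilon+tu)^{-1}_{xx}\,dt$. Each diagonal element here lies between $1/C$ and $1/(E_I-\epsilon)$. Hence

$$\frac1C\sum_{x\in I}u_x\leq\ln\frac{\phi_j}{u_j}\leq\frac1{E_I-\epsilon}\sum_{x\in I}u_x . \tag{4.4}$$

For the upper bound on $\rho$, cut $[1,T]$ from left to right into maximal stable intervals, separated by single sites. Each interval starts in fresh disorder and reaches $T$ with probability at least $q([1,T])\geq e^{-1}$. The number $\nu$ of intervals therefore has a geometric tail.

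On each interval $c\leq u+u'$, where $u$ and $u'$ solve (1.2) with boundary values $(M,0)$ and $(0,M)$. This holds because a sum of solutions is a supersolution. Equations (4.4), (2.3) and (4.1) give $\sum u_x\leq C(S^*+\mathcal E+\ln T)$. Also

$$u'_x\leq\min\big(M,\ e^{2S^*+O(\mathcal E)-2g(j-x)}\big),$$

so $\sum u'_x$ obeys the same bound. By the Cauchy–Schwarz inequality,

$$\rho T\leq C\,\mathbb E\big[\nu\,(S^*+\mathcal E+\ln T)\big]\leq C\sqrt T .$$

For the lower bound, take $I=[1,j]$ with $j=\lfloor\kappa T\rfloor$ and $\kappa$ small. By (2.6), $E_I>\epsilon+\epsilon^p$ with probability at least $1-C\kappa$. By the Brownian limit, $e^{gj}/|\det(H_I-\epsilon)|\geq e^{\sigma\sqrt j}$ with probability at least $1/10$. Both events depend only on the disorder in $I$, and for small $\kappa$ their intersection has probability at least $1/20$.

The minimum in (4.2) depends only on sites $x\leq0$, and it exceeds $-\sigma\sqrt j/3$ with probability bounded below. So, with probability at least $1/C$, both events above occur and $\ln c_0\geq-\sigma\sqrt j/2$.

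Now take $u_0=\phi_0=c_0$. Then $u\leq c\leq M$ and $\phi_j\geq e^{\sigma\sqrt j/2}$, so (4.4) gives $\sum_{x\in I}c_x\geq\epsilon^p\sqrt j/C$. Averaging yields $\rho\geq\epsilon^p\sqrt n/C$. Enlarging $p$ completes (ii).

## 5. Smoothness Above the Band Edge

Let $(\epsilon,g)$ range over a closed ball on which $\epsilon\geq\epsilon_1>0$, and fix one $M$ for the whole ball. Constants may now depend on the ball. Let $F$ be $\ln c_0$ or a smooth function of finitely many $c_x$, and put $\Phi_R(\epsilon,g)=\mathbb E\,F(c^R)$. We show that $\Phi_R$ converges exponentially fast, while its derivatives grow at most polynomially in $R$.

### A. Locality

Choose $k_0$ so that a cube of side $k_0$ with $\xi\leq\epsilon_1/4$ has lowest eigenvalue at most $\epsilon_1/2$. Tile the lattice with larger cubes of side $k$, and call a tile *fertile* if it contains such a subcube. Tiles are fertile independently, with probability as close to one as we wish when $k$ is large. By (2.1) and the Harnack inequality, every positive bounded solution is at least some $\eta>0$ on all fertile tiles.

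A lattice path from $\Lambda_{R/2}$ to the exterior of $\Lambda_R$ visits a self-avoiding chain of $j\geq R/C$ tiles. There are at most $CR^d(2d)^j$ such chains of length $j$. If $\pi$ is the probability that a tile is infertile, a given chain is at least half infertile with probability at most $2^j\pi^{j/2}$. Choose $k$ large. Then, outside an event of probability $Ce^{-R/C}$, every such path visits at least $R/C$ fertile tiles.

Let $c$ be *any* nonzero bounded nonnegative solution. Put $v=1-c/c^R\in[0,1]$ and

$$\lambda_{xy}=e^{g\cdot(x-y)}c^R_y/c^R_x . \tag{5.1}$$

For $x\in\Lambda_R$ and $y\sim x$, these rates lie between $1/C$ and $C$. Subtracting the equations for $c$ and $c^R$ gives

$$\sum_{y\sim x}\lambda_{xy}(v_y-v_x)=c_xv_x . \tag{5.2}$$

Thus $v_x$ is at most the probability that a walk with jump rates $\lambda$ and killing rate $c$ leaves $\Lambda_R$ alive. At each fertile site the walk is killed with probability at least $\eta/C$. Outside the exceptional event, therefore, $v\leq e^{-R/C}$ on $\Lambda_{R/2}$.

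By the Borel–Cantelli lemma, $c$ is the maximal solution. This proves the uniqueness stated in Sec. 1. Moreover, $|\ln c_x|$ is at most $C$ times one plus the distance to a fertile tile, so it has bounded moments. We conclude that

$$|\Phi_R-\mathbb E\,F(c)|\leq Ce^{-R/C}. \tag{5.3}$$

### B. A change of variables

The response $\partial c/\partial g$ can be very large in samples that contain a nearly marginal oasis. We avoid estimating it by integrating over the solution instead of the disorder, as in the maps of Parisi and Sourlas and of Nicolai [14].

Put $\Lambda=\Lambda_R$ and $\varphi=\ln c^R$. Equation (1.2) becomes $\xi_x=\Xi_x$, where

$$\Xi_x(\varphi;\epsilon,g)=\sum_{y\sim x}e^{g\cdot(x-y)+\varphi_y-\varphi_x}-2d+\epsilon-e^{\varphi_x}. \tag{5.4}$$

The matrix $\mathcal A=-\partial\Xi/\partial\varphi$ has diagonal entries $e^{\varphi_x}+\sum_y\lambda_{xy}$ and off-diagonal entries $-\lambda_{xy}$. It is strictly diagonally dominant, and so is each of its principal submatrices.

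The density $f$ of $\xi$ jumps at the ends of its support, so we set those values aside. Write $f=(1-\pi)f_1+\pi f_2$, where $f_1$ and $f_2$ are probability densities, $f_1\in C_c^\infty(0,2\Delta)$, and $\pi$ is now a small number at our disposal. Independently, declare each site *frozen* with probability $\pi$ and *free* otherwise. Draw $\xi_x$ from $f_2$ or $f_1$ accordingly. Condition on the frozen set $Z$ and on $\xi_Z$, and put $Y=\Lambda\setminus Z$.

For any real potential and any positive boundary values, the Dirichlet problem for (1.2) has a unique positive solution. So $\varphi_Z$ is a smooth function of $(\varphi_Y,\epsilon,g)$, and $\varphi_Y\mapsto\xi_Y$ is a diffeomorphism of $\mathbb R^Y$. Its Jacobian is a Schur complement. The conditional average of $F$ is therefore

$$\int F\,\mathcal J\prod_{x\in Y}f_1(\Xi_x)\,d\varphi_Y,\qquad \mathcal J=\frac{\det\mathcal A}{\det\mathcal A_Z}. \tag{5.5}$$

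We differentiate (5.5) with respect to $(\epsilon,g)$ at fixed $\varphi_Y$. The integrand is smooth and compactly supported. On its support all $\xi_x$ lie in $[0,2\Delta]$. There the rates (5.1) lie between $1/C$ and $C$, the partial derivatives of each $\Xi_x$ are bounded, and $|F|\leq CR$.

Let $r$ be the largest distance from a site of $Z$ to the complement of $Z$. The walk with rates $\lambda$ leaves $Z$ within $r$ steps with probability at least $C^{-r}$. Its mean exit time bounds the supremum norm of $\mathcal A_Z^{-1}$, which is thus at most $Ce^{Cr}$. Differentiating $\Xi_Z=\xi_Z$ repeatedly shows that the derivatives of $\varphi_Z$ of order $j$ are at most $C_je^{C_jr}$.

By the matrix-tree theorem [15], $\det\mathcal A$ and $\det\mathcal A_Z$ are sums *with positive coefficients* of products of at most $|\Lambda|$ factors. Each factor is some $\lambda_{xy}$ or $e^{\varphi_x}$. The logarithm of each product has derivatives of order $j$ at most $C_j|\Lambda|e^{C_jr}$. Derivatives of the logarithm of a positive sum are bounded by polynomials in these quantities. Hence

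$$|\partial^j\mathcal J|\leq C_j(|\Lambda|e^r)^{C_j}\mathcal J . \tag{5.6}$$

A derivative of order $j$ of the integrand in (5.5) is thus a sum of at most $C_j|\Lambda|^j$ terms. Each is bounded by

$$C_j(|\Lambda|e^r)^{C_j}\,\mathcal J\prod_{x\in Y}|f_1^{(j_x)}(\Xi_x)|,\qquad \sum_x j_x\leq j .$$

On changing back to the variables $\xi_Y$, the integral factorizes, and at most $j$ of its factors differ from one. The $j$th derivatives of (5.5) are therefore at most $C_{j,\pi}(|\Lambda|e^r)^{C_j}$. The exponent $C_j$ does not depend on $\pi$.

Finally, $\mathbb P(r>t)\leq|\Lambda|\pi^t$. Given $j$, we choose $\pi<e^{-2C_j}$ and average over the frozen sites. This gives

$$\|\Phi_R\|_{C^j}\leq C_jR^{C_j}. \tag{5.7}$$

Apply the interpolation inequality $\|h\|_{C^j}\leq C\|h\|_{C^0}^{1/2}\|h\|_{C^{2j}}^{1/2}$ to $h=\Phi_{R+1}-\Phi_R$. By (5.3) and (5.7), these differences are summable in every $C^j$. This proves (iii).

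## Appendix A: Green's Function near the Band Edge

We prove (2.4) by the finite-volume method of Ref. [16], using balls of the norm $\alpha$ in order to keep the sharp rate. We use the standard a priori bound [16]: conditionally on all $\xi_z$ with $z\neq x,y$,

$$\mathbb E\,|G_\Omega(x,y)|^{1/2}\leq C, \tag{A.1}$$

uniformly in $\Omega$ and $\epsilon$. Green's functions are set to zero outside their domains.

Fix a small $\kappa>0$. Let $B=\{\alpha\leq\ell\}$, $Q=\{\alpha\leq\kappa\ell\}$ and $B^+=B\cup\partial B$. Put $s=A/\ell$, with $A$ and $\ell$ chosen below, and define

$$\Psi(r)=\sup\ \mathbb E\max_{x'\in x+Q}|G_\Omega(x',y)|^s,$$

where the supremum is over finite $\Omega$ and over $x,y$ with $\alpha(x-y)\geq r$. By (A.1), $\Psi$ is bounded.

Take $x=0$ and $r>(1+2\kappa)\ell$, so that $y\notin B^+$. Two applications of the resolvent identity give

$$G_\Omega(x',y)=\sum G_{\Omega\cap B}(x',u)\,G_\Omega(u',v)\,G_{\Omega\setminus B^+}(v',y).$$

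The sum is over bonds $(u,u')$ leaving $B$ and bonds $(v,v')$ leaving $B^+$. Both $u'$ and $v$ lie in $\partial B$. For $\epsilon$ small compared with $\ell^{-2}$, the set $B$ is always stable, and $0\leq G_{\Omega\cap B}\leq G_B$. Therefore

$$\max_{x'\in Q}|G_\Omega(x',y)|\leq C\ell^{2d}X_1X_2X_3,$$

where

$$X_1=\max_{x',u}G_B(x',u),\quad X_2=\max_{u',v}|G_\Omega(u',v)|,\quad X_3=\max_{v'}|G_{\Omega\setminus B^+}(v',y)|.$$

The factors $X_1$ and $X_3$ are independent, and neither involves the disorder on $\partial B$. By (A.1) and Jensen's inequality, averaging over that disorder replaces $X_2^s$ by at most $(C\ell^{2d})^{2s}$. The sites $v'$ can be covered by a number $N_\kappa$ of translates of $Q$, centered among the $v'$, with $N_\kappa$ independent of $\ell$. Since $\ell^{s}\to1$, we find for large $\ell$ that

$$\Psi(r)\leq2N_\kappa\,\mathbb E[X_1^s]\ \Psi\big(r-(1+\kappa)\ell\big). \tag{A.2}$$

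At $\epsilon=0$, joining $0$ to $x'$ by a shortest lattice path gives

$$G_B^0(x',u)\leq e^{C\kappa\ell}G^0_B(0,u)\leq C\ell^2e^{C\kappa\ell}\,\omega(0,u).$$

Also $X_1\leq C\ell^2$. So (1.4) and bounded convergence give $\mathbb E X_1^s\leq2e^{-A(1-C\kappa)}$ for large $\ell$.

Choose $A$ with $8N_\kappa\leq e^{\kappa A}$, and then fix $\ell$ large. On the fixed set $B$, the Green's function is continuous at $\epsilon=0$, uniformly in $\xi$. The bound on $\mathbb E X_1^s$ therefore holds for all $\epsilon\leq\epsilon_0$, with $2$ replaced by $4$. The prefactor in (A.2) is then at most $e^{-A(1-C\kappa)}$. Iterating gives $\Psi(r)\leq Ce^{-sr(1-C\kappa)/(1+\kappa)}$, which is (2.4) for small $\kappa$.

## Appendix B: Density of Oases

Subsets of stable sets are stable. By independence, $q(\Omega)\leq\prod_iq(\Omega_i)$ for disjoint $\Omega_i\subset\Omega$. Write $q_k$ for the value of $q$ on a cube of side $k$. The supremum in (1.3) is then also the limit as $k\to\infty$.

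Call a site $x$ *regular* if $Q=x+\Lambda_m$ is stable and $\sum_{y\in\partial^-Q}G_Q(x,y)\leq1/(4d)$. This event is increasing in $\xi$. By (2.4), the probability that $Q$ is stable but $x$ is not regular is at most $Ce^{-m/C}$.

A finite set of regular sites is stable. Otherwise its nonnegative ground state $\chi$, extended by zero, would satisfy $(H-\epsilon)\chi\leq0$ everywhere. Regularity would then give $\chi_x\leq\frac12\max\chi$ at every site, which is impossible.

Let $q'_k$ be the probability that all sites of a cube of side $k$ are regular. By the Harris inequality, a set covered by $j$ such cubes is stable with probability at least $(q'_k)^j$. In particular $q'_k\leq e^{-nk^d}$, and so

$$e^{-n(k+2m)^d}\leq q_{k+2m}\leq q'_k+Ck^de^{-m/C}\leq e^{-nk^d}+Ck^de^{-m/C}. \tag{B.1}$$

Take first $k=1$ and $m$ a small multiple of $\epsilon^{-1/2}$, so that $q_{1+2m}=1$. This gives $\ln(1/n)\geq\epsilon^{-1/2}/C$. In the other direction, a cube of side $k\approx C\epsilon^{-1/2}$ on which $\xi\leq\epsilon/2$ is unstable. Hence $n\geq k^{-d}(\epsilon/C)^{k^d}$.

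From now on put $m=\lceil\ln^2(1/n)\rceil$, so that $e^{-m/C}=o(n)$. For $m\ll k\ll L$, Eq. (B.1) shows that

$$q_k=e^{-nk^d(1+o(1))},\qquad q'_k=e^{-nk^d(1+o(1))}. \tag{B.2}$$

Packing $L\mathcal D$ with such cubes gives the upper bound in (2.5), and covering it gives the lower bound.

Now let $Q$ have side $3m$. Equation (B.1) with $k=m$ gives

$$\mathbb P(E_Q\leq\epsilon)\geq n|Q|/C. \tag{B.3}$$

By Dirichlet bracketing, the left side is at most $C|Q|N(\epsilon)$. The Lifshitz tail $N=\exp(-\epsilon^{-d/2+o(1)})$ [17], together with the lower bound on $n$ above, gives $n=\exp(-\epsilon^{-d/2+o(1)})$.

To prove (2.6), replace $\xi$ on $Q$ by $\xi'=(1-t)\xi$, with $t=1/|Q|$. The density $f$ is smooth and positive, so the law of $\xi'$ is at most $(1+Ct)^{|Q|}\leq C$ times the law of $\xi$. It suffices to show that $E_Q(\xi)\leq\epsilon$ implies $E_Q(\xi')\leq\epsilon-\epsilon^p$.

We may assume $E_Q(\xi)\geq\epsilon/2$. Let $\chi$ and $\chi_0$ be the normalized ground states with and without the potential. The free eigenvalue is at most $C/m^2\leq\epsilon/4$, and $\min\chi_0\geq m^{-3d/2}/C$. Pairing the two eigenvalue equations gives

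$$\frac\epsilon4\min\chi_0\leq\sum_x\xi_x\chi_x\chi_{0,x}\leq\Big(2\Delta\sum_x\xi_x\chi_x^2\Big)^{1/2}.$$

Using $\chi$ as a trial function, we see that the eigenvalue drops by at least $t\sum\xi\chi^2\geq\epsilon^2m^{-4d}/C$. This exceeds $\epsilon^p$ for a suitable $p$. With (B.3), this proves the first part of (2.6).

The left side of that inequality is at most $n(\epsilon-\epsilon^p)|Q|$, so $n(\epsilon)\leq Cn(\epsilon-\epsilon^p)$. Applying this at energy $\epsilon+\epsilon^p$ gives the second part.

Finally, let $d=1$ and let $\tau'$ be the least $j$ for which $[1,j]$ is unstable. Since $e^{-nj}\leq q_j\leq q_k^{\lfloor j/k\rfloor}$, Eq. (B.2) gives $n\,\mathbb E\tau'\to1$. Cut the line into successive minimal unstable intervals. Deleting the last site of each leaves a stable operator, so eigenvalue interlacing gives $N\leq1/\mathbb E\tau'$. Leaving one spare site between successive unstable intervals gives $N\geq1/(\mathbb E\tau'+1)$. Thus $n/N\to1$.

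## Appendix C: The Random Walk in One Dimension

Put $\zeta_k(x)=\ln|G_{[x-k,x]}(x,x)|$. The Riccati recursion is

$$G_{[x-k,x]}(x,x)^{-1}=2+\xi_x-\epsilon-G_{[x-k,x-1]}(x-1,x-1).$$

With (A.1), it gives $\mathbb E\,e^{|\zeta_k|/2}\leq C$. For $k'>k$, the resolvent identity gives

$$G_{[x-k',x]}(x,x)-G_{[x-k,x]}(x,x)=G_{[x-k,x]}(x,x-k)\,G_{[x-k',x]}(x-k-1,x).$$

By (2.4), the right side is exponentially small in $k$ outside an event of exponentially small probability. Combining this with the exponential moment, we find a limit $\zeta(x)$ such that, for every $r\geq1$,

$$\|\zeta_k(x)-\zeta(x)\|_r\leq C_re^{-k/C_r}, \tag{C.1}$$

uniformly for small $\epsilon\geq0$. At fixed $k$, $\zeta_k$ is continuous at $\epsilon=0$, uniformly in $\xi$. Hence $\zeta$ converges in $L^2$ to its band-edge value $\zeta^0$ as $\epsilon\to0$.

Let $D_{[i,j]}=\det(H_{[i,j]}-\epsilon)$. Then $-\ln|D_{[i,j]}|=\sum_{x=i}^j\zeta_{x-i}(x)$, and $\mathbb E\zeta=-\gamma(\epsilon)$. Define $S_x-S_{x-1}=g+\zeta(x)$ and

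$$\mathcal E=1+g+\max_{|i|\leq T^2}\Big(|\zeta(i)|+\sum_{k\geq0}|\zeta_k(i+k)-\zeta(i+k)|\Big).$$

Taking $r=16$ in (C.1) gives $\|\mathcal E\|_2\leq CT^{1/8}$. By construction,

$$g(j-i+1)-\ln|D_{[i,j]}|=S_j-S_{i-1}+O(\mathcal E). \tag{C.2}$$

Equation (4.1) follows from $G_{[i,j]}(x,y)=D_{[i,x-1]}D_{[y+1,j]}/D_{[i,j]}$.

Let $Y_x$ be a centered stationary sequence, with $Y_x$ a function of $\xi_{\leq x}$. Put

$$P_jY_x=\mathbb E[Y_x\,|\,\xi_{\leq x-j}]-\mathbb E[Y_x\,|\,\xi_{\leq x-j-1}].$$

Doob's inequality, applied for each $j$, gives

$$\Big\|\max_{k\leq T}\Big|\sum_{x=1}^kY_x\Big|\Big\|_2\leq2\sqrt T\sum_{j\geq0}\|P_jY_0\|_2 . \tag{C.3}$$

By (C.1), $\|P_j\zeta\|_2\leq Ce^{-j/C}$, which yields the bound on $S^*$. Applied to the centered difference $\zeta-\zeta^0$, the sum in (C.3) tends to zero by dominated convergence.

It therefore suffices to know the invariance principle for the fixed sequence $\zeta^0$. This holds under Hannan's condition $\sum_j\|P_j\zeta^0\|_2<\infty$ [18], with variance equal to the limiting variance per site. By (C.1), that variance is $\sigma^2$.

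To see that $\sigma>0$, note that at $\epsilon=0$ we have $\partial\ln D/\partial\xi_x=G^0(x,x)\geq1/(2+2\Delta)$. Thus

$$\operatorname{Var}\ln D_{[1,k]}\geq\sum_x\operatorname{Var}\mathbb E[\ln D_{[1,k]}\,|\,\xi_x]\geq k\operatorname{Var}\xi/(2+2\Delta)^2 .$$

It remains to prove the independence of $\tau$. Divide the negative half-line into blocks of length $k=\lceil T^{3/4}\rceil$. Let $\tau_b$ be the distance to the far end of the first unstable block. Then $\tau\leq\tau_b$. By (2.5) and (B.2), both $n\tau$ and $n\tau_b$ converge to the same exponential law, so their difference tends to zero in probability.

By (C.2), on $[-AT,0]$ the walk $S$ is approximated within $o(\sqrt T)$ by the partial sums of the independent block variables $gk-\ln|D_{\rm block}|$. The Brownian limit shows that the largest of these variables is $o(\sqrt T)$.

Replace every unstable block by an independent copy conditioned to be stable. The new blocks are independent of the positions of the replaced ones, and hence of $\tau_b$. Only a tight number of blocks in $[-AT,0]$ is replaced. The law of each replacement is at most twice the original law, so its block variable is also $o(\sqrt T)$ in probability. The partial sums therefore change by $o(\sqrt T)$, which proves the joint convergence used in Sec. 4.

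## References

[1] D. R. Nelson and N. M. Shnerb, Phys. Rev. E **58**, 1383 (1998); cond-mat/9708071.

[2] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[3] I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998).

[4] K. A. Dahmen, D. R. Nelson and N. M. Shnerb, J. Math. Biol. **41**, 1 (2000); see also cond-mat/9903276.

[5] A. L. Lin *et al.*, Biophys. J. **87**, 75 (2004).

[6] D. A. Kessler and N. M. Shnerb, arXiv:0808.2484; L. Geyrhofer and O. Hallatschek, arXiv:1204.3075; R. Juhász, arXiv:1307.2446.

[7] T. Chotibut, D. R. Nelson and S. Succi, arXiv:1603.08646.

[8] M. P. W. Zerner, Ann. Appl. Probab. **8**, 246 (1998); see also J.-C. Mourrat, arXiv:1106.3995.

[9] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998); M. Flury, Stochastic Process. Appl. **117**, 596 (2007).

[10] N. Gantert, S. Müller, S. Popov and M. Vachkovskaia, arXiv:0811.1748.

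[11] F. Wegner, Z. Phys. B **44**, 9 (1981).

[12] D. Sornette and R. Cont, J. Phys. I France **7**, 431 (1997).

[13] S. C. Manrubia and D. H. Zanette, Phys. Rev. E **59**, 4945 (1999).

[14] G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979); H. Nicolai, Phys. Lett. B **89**, 341 (1980).

[15] S. Chaiken, SIAM J. Algebraic Discrete Methods **3**, 319 (1982).

[16] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

[17] B. Simon, J. Stat. Phys. **38**, 65 (1985).

[18] E. J. Hannan, Stochastic Process. Appl. **9**, 281 (1979); J. Dedecker, F. Merlevède and D. Volný, J. Theoret. Probab. **20**, 971 (2007).
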